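\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\varGamma}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\epi}{\mathbf{e}}
\newcommand{\bfI}{\mathbf{1}}
\newcommand{\tp}{{}^t\!}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\GL}{\mathit{GL}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
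\newenvironment{smatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\title[Siegel Eisenstein series for arbitrary congruence subgroups]{Explicit formulas for the Fourier coefficients of Siegel Eisenstein series for arbitrary congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Fourier coefficients of all Siegel Eisenstein series for the principal congruence subgroup $\G^n(N)$, and hence for every congruence subgroup. The degree $n$, the level $N$ and the cusp are arbitrary, and the weight is any integer or half integer greater than $n+1$. At a prime $p \mid N$ the Euler factor is a product of Gauss sums if the square of the local character is ramified. Otherwise we give a recursion formula for odd $p$, and a closed formula in terms of the Siegel series of level one for every $p$, including $p=2$. We also obtain the local densities of representations of quadratic forms with arbitrary congruence conditions.
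\end{abstract}

\maketitle

\section{Introduction}

In degree one, Hecke \cite{He} wrote down the Fourier expansion of the Eisenstein series attached to each cusp of each principal congruence subgroup. The purpose of this paper is to solve the same problem for Siegel Eisenstein series of arbitrary degree $n$.

The Fourier coefficients in question are built from Euler products. At a prime not dividing the level, the factor is the ordinary Siegel series, which was determined by Katsurada \cite{Kat}. So the problem is to find the factors at the primes dividing the level, the \emph{ramified Siegel series}.

For $\G_0^n(N)$ several cases are known in all degrees. Takemori \cite{Ta} treated the series attached to the infinite cusp for primitive characters whose local components are not quadratic. For an odd prime level and the trivial or quadratic character, Watanabe \cite{Wat} derived a formula from the work of Sato and Hironaka \cite{SH}. In the same setting Gunji \cite{Gu1} obtained a much more practical recursion formula, from his functional equations \cite{Gu2} and an inductive relation due to Watanabe. For other groups the results known to us are in small degree; see \cite{PS} for paramodular groups of degree two, and \cite{BK}, \cite{Sch} for Weil representations in degree one.

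A new difficulty appears for $\G^n(N)$. For $\G_0^n(N)$ the ramified Siegel series at a matrix $T$ is equivariant under $\GL_n(\Z_p)$, and one starts by putting $T$ in Jordan form. For $\G^n(N)$ the cusp contributes a second symmetric matrix $c$, and in general $c$ and $T$ have no common Jordan splitting.

\bigskip

To be precise, let $E^n_{k,\psi}(Z)$ be the usual Siegel Eisenstein series of weight $k>n+1$ for $\G_0^n(N)$, where $\psi$ is any Dirichlet character modulo $N$ with $\psi(-1)=(-1)^k$. Up to integral translations of $Z$, the functions $E^n_{k,\psi}|_k \begin{smatrix} \bfI & 0 \\ c & \bfI \end{smatrix}$ with $c \in \Sym^n(\Z)$ span the Siegel Eisenstein series for $\G^n(N)$. The Fourier coefficient of this function at $T>0$ is
\begin{equation} \label{eq_global}
\frac{(-2\pi i)^{nk} (\det T)^{k-\frac{n+1}{2}}}{2^{\frac{n(n-1)}{2}}\, \Gamma_n(k)\, N^{nk-\frac{n(n+1)}{2}}} \prod_{p \mid N} I_p(c/N,T/N)\big|_{s=k} \prod_{q \nmid N} S_{n,q}(T,\psi(q)q^{-k}).
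\end{equation}
Here $S_{n,q}$ is the ordinary Siegel series, and with the local component $\chi$ of $\psi$ at $p$,
\begin{equation} \label{eq_I}
I_p(c,T) = I(c,T) = \int_{x^{-1} \in c+\Sym^n(\Z_p)} \chi(\det x)^{-1} |\det x|^{-s}\, \epi(Tx)\, dx .
\end{equation}

We evaluate (\ref{eq_I}) for all $p$, $\chi$, $c$ and all non-degenerate $T$. After a change of basis we may assume $c = A^{-1} \perp 0_r$ with $A \in p\Sym^j(\Z_p)$ and $j+r=n$. Write $T_1$ for the upper left $j \times j$ block of $T$ and $p^f$ for the conductor of $\chi$. Our main theorem is the following.

\begin{theorem}[Proposition \ref{prop_factor}, Theorems \ref{thm_product}, \ref{thm_recursion}, \ref{thm_closed}]
We have
\[ I(A^{-1} \perp 0_r, T) = |\det A|^r \, I(A^{-1},T_1) \, J(T[A \perp \bfI_r]). \]
The factor $I(A^{-1},T_1)$ is $|\det A|^{-s}$ times an explicit product of finite character sums, and the function $J$ is given as follows.
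\begin{enumerate}[$(1)$]
\item Let $\chi^2$ be ramified and $p$ odd. Then $J(T) \ne 0$ if and only if $T[g] = V \perp \diag(t_1,\ldots,t_r)$ with $-f \le \ord t_1 \le \cdots \le \ord t_r$, for some $g \in \GL_n(\Z_p)$ whose lower left $r \times j$ block is divisible by $p^f$. In that case
\[ J(T) = \chi(\det g_{22})^{-2} \prod_{i=1}^r p^{-f} \tau_f(\overline{\chi} \eta^{d_i}) \, \chi(z_i)^{-1} |z_i|^{j+i-s} \, G(z_i V_i). \]
Here $z_i = (p^f t_i)^{-1}$, $V_i = V \perp \diag(t_1,\ldots,t_{i-1})$, $d_i$ is the number of elementary divisors of $z_iV_i$ of negative odd order, $\eta$ is the Legendre symbol, and $\tau_f$, $G$ are Gauss sums. There is a product formula of the same kind for $p=2$.
\item Let $\chi^2$ be unramified and $p$ odd. Then the values of $J$ that occur are computed in $O(n^4)$ steps by explicit recursion formulas in the degree.
\item Let $\chi^2$ be unramified and $p$ arbitrary. Then $J(T)$ is an explicit rational expression in ordinary Siegel series, with a number of terms depending only on $n$ and $p$.
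\end{enumerate}
\end{theorem}

In the language of representations, this evaluates the degenerate Whittaker function of every vector in every Siegel degenerate principal series of $\Sp(n,\Q_p)$. The local formulas hold for all $s$, but we do not study the holomorphy of Eisenstein series of weight at most $n+1$.

\bigskip

The paper is organized as follows. In section \ref{sec_Eis} we prove the factorization. It leaves a function $J$ of a quadratic lattice and a primitive sublattice. We also prove the lemma on Gauss sums on which our inductions rest; no functional equation is needed. Section \ref{sec_product} contains the proof of (1), and section \ref{sec_recursion} the proofs of (2) and (3). The idea of removing the deepest Jordan block is Katsurada's, and for $j=0$ our recursion computes the series of \cite{Gu1}. In section \ref{sec_appl} we treat half integral weights and local densities with congruence conditions. Section \ref{sec_example} gives examples of degree $2$ and $3$.

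\begin{notation}
$\Sym^n(R)$ and $\Sym^n(R)^*$ denote the symmetric and the half integral matrices of size $n$ over $R$. We put $T[U] = \tp U T U$ and write $\perp$ for block diagonal sums. For $T$ of size $j+m$ and $u$ of size $j \times m$ we put $T\{u\} = T\bigl[\begin{smatrix} u \\ \bfI_m \end{smatrix}\bigr]$. We set $\epi(x) = \exp(2\pi i \Tr x)$, where a $p$-adic trace is replaced by its fractional part, and $\Gamma_n(s) = \pi^{n(n-1)/4}\prod_{l=0}^{n-1}\Gamma(s-l/2)$.

In local statements $|\cdot|$ is the $p$-adic absolute value, and $\Sym^n(\Z_p)$ and $M_{j,m}(\Z_p)$ have volume one. For $x \in \Sym^n(\Q_p)$, $\delta(x)=\delta_p(x)$ is the product of the absolute values of the non-integral elementary divisors. The ordinary Siegel series is $S_n(T,s) = \int \delta(x)^{-s} \epi(Tx)\,dx$; as a function of $p^{-s}$ it is written $S_{n,p}(T,p^{-s})$. We put $\tau_f(\xi) = \sum_{\alpha \in (\Z/p^f)^\times} \xi(\alpha)\epi(\alpha/p^f)$. In all proofs $\re s$ is large, so that the integrals converge absolutely. The results extend by analytic continuation.
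\end{notation}

\section{Siegel Eisenstein series of level $N$} \label{sec_Eis}

\subsection{Ramified Siegel series}

Let $\psi$ be a Dirichlet character modulo $N$ with $\psi(-1) = (-1)^k$. For $c \in \Sym^n(\Z)$, $Z = X+iY$ in the Siegel upper half space and $\re s>n+1$, put
\[ E^n_{k,\psi}(c;Z,s) = \det(Y)^{\frac{s-k}{2}} \sum_{(C,D)} \psi(\det D) \det(CZ+D)^{-k} |\det(CZ+D)|^{k-s}. \]
Here $(C,D)$ runs through the coprime symmetric pairs with $C \equiv Dc \bmod N$, modulo $\GL_n(\Z)$. For $c=0$ this is the usual series $E^n_{k,\psi}$ for $\G_0^n(N)$. In general it is $E^n_{k,\psi}|_k \begin{smatrix} \bfI & 0 \\ c & \bfI \end{smatrix}$.

These series are all that we need. Indeed, for $N \ge 3$ the average of $E^n_{k,\psi}$ over $\psi$ is the Eisenstein series of $\G^n(N)$ attached to the infinite cusp. The series attached to the other cusps are its transforms by $\gamma \in \Sp(n,\Z)$. If $(C,D)$ is the bottom row of $\gamma$, there is $b \in \Sym^n(\Z)$ such that $D-Cb$ is invertible modulo $N$. Then
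\[ \gamma \in \G_0^n(N) \begin{pmatrix} \bfI & 0 \\ c & \bfI \end{pmatrix} \begin{pmatrix} \bfI & b \\ 0 & \bfI \end{pmatrix}, \qquad c \equiv (D-Cb)^{-1}C \bmod N, \]
so $E^n_{k,\psi}|_k\gamma = \overline{\psi}(\det(D-Cb))\, E^n_{k,\psi}(c;Z+b,s)$.

Let $\chi_q$ be the local components of the idele class character attached to $\psi$. Thus $\chi_q(q) = \psi(q)$ for $q \nmid N$, and $\psi(a) = \prod_{p \mid N}\chi_p(a)^{-1}$ for $a$ prime to $N$.

\begin{definition}
For a unitary character $\chi$ of $\Q_p^\times$ and $c,T \in \Sym^n(\Q_p)$, we call the integral (\ref{eq_I}) the \emph{ramified Siegel series of the pair} $(c,T)$.
\end{definition}

\begin{proposition} \label{prop_Euler}
For non-degenerate $T \in \Sym^n(\Q)$, the coefficient of $\epi(TX)$ in $E^n_{k,\psi}(c;Z,s)$ is
\[ \det(Y)^{\frac{s-k}{2}}\, \Xi(Y,T)\, N^{\frac{n(n+1)}{2}-ns} \prod_{p \mid N} I_p(c/N,T/N) \prod_{q \nmid N} S_{n,q}(T,\psi(q)q^{-s}), \]
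where $I_p$ is formed with $\chi_p$ and $\Xi(Y,T) = \int \det(Z)^{-k}|\det Z|^{k-s}\epi(-TX)\,dX$.
\end{proposition}

\begin{proof}
A term with $\det C = 0$ depends on $X$ only through $X[\tp C]$, so such terms contribute only to degenerate $T$. In the other terms we take $\det C>0$ and put $R = C^{-1}D \in \Sym^n(\Q)$. The congruence on $(C,D)$ means $R^{-1} \in c+N\Sym^n(\Z_p)$ for all $p \mid N$. Since $\prod_q \chi_q(\det C) = 1$,
\[ \psi(\det D)(\det C)^{-s} = \prod_{p \mid N} \chi_p(\det R)^{-1}|\det R|_p^{-s} \prod_{q \nmid N} \psi(\delta_q(R))\,\delta_q(R)^{-s}. \]
The congruence and each factor are invariant under translation by $N\Sym^n(\Z)$. Poisson summation over this lattice therefore gives $\Xi(Y,T)$ times the product of the local Fourier transforms. Finally substitute $R = x/N$ at $p \mid N$, and use $\prod_{p \mid N}\chi_p(N) = 1$.
\end{proof}

For $s=k$ the classical value of $\Xi$ gives (\ref{eq_global}). In this case the degenerate coefficients are also covered. For $U \in \GL_n(\Z)$ we have $E^n_{k,\psi}(c;Z[U],k) = E^n_{k,\psi}(c[\tp U];Z,k)$. The Siegel operator keeps the terms in which the last column of $C$ is zero. So it sends $E^n_{k,\psi}(c;\cdot,k)$ to $E^{n-1}_{k,\psi}(c_0;\cdot,k)$ if $c \equiv c_0 \perp 0 \bmod N$, and to zero otherwise.

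\begin{remark}
The local functions in this proof, together with their integral translates, come from the sections of the degenerate principal series that are supported on one residue class modulo $N$ of the Lagrangian Grassmannian. As $N$ grows these sections span the representation. Thus $I(c,T)$ determines the degenerate Whittaker functions of all vectors.
\end{remark}

\subsection{Factorization}

From now on we fix $p$ and $\chi$, and put $\omega = \chi|\cdot|^s$. For $c \in \Sym^m(\Q_p)$ and $T \in \Sym^{j+m}(\Q_p)$ we define
\begin{equation} \label{eq_J}
J(c,T) = \int_{M_{j,m}(\Z_p)} \int_{x^{-1} \in c+\Sym^m(\Z_p)} \omega(\det x)^{-1} |\det x|^j \, \epi(x\,T\{u\}) \, dx\, du .
\end{equation}
When the decomposition $n=j+r$ is understood, we write $J(T) = J(0_r,T)$.

\begin{proposition} \label{prop_factor}
Let $A \in p\Sym^j(\Z_p)$ be non-degenerate and $c \in \Sym^m(\Q_p)$. Then
\[ I(A^{-1} \perp c,T) = |\det A|^m\, I(A^{-1},T_1)\, J(c,T[A \perp \bfI_m]). \]
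\end{proposition}

\begin{proof}
Put $y = x^{-1} = \begin{smatrix} y_1 & y_2 \\ \tp y_2 & y_4 \end{smatrix}$, so that $dx = |\det y|^{-j-m-1}dy$. Since $y_1 \in A^{-1}+\Sym^j(\Z_p)$, we have $y_1^{-1} \in A\,\GL_j(\Z_p)$. Hence for fixed $y_1$ the substitution
\[ u = -A^{-1}y_1^{-1}y_2, \qquad y_3 = y_4-y_1^{-1}[y_2] \]
is a measure preserving bijection of $M_{j,m}(\Z_p) \times (c+\Sym^m(\Z_p))$. We have $\det y = \det y_1 \det y_3$ and
\[ \Tr(Ty^{-1}) = \Tr(T_1y_1^{-1})+\Tr(y_3^{-1}\,T\{Au\}). \]
So the integral splits. The formula follows from $|\det y_1| = |\det A|^{-1}$.
\end{proof}

For $U \in \GL_n(\Z_p)$ we have $I(c[U],T[U]) = \chi(\det U)^2 I(c,T)$, and $c$ matters only modulo $\Sym^n(\Z_p)$. By the Jordan splitting we may therefore assume $c = A^{-1} \perp 0_r$ with $A = A_1 \perp \cdots \perp A_l \equiv 0 \bmod p$. Here $A_i$ has size $m_i \le 2$, and $m_i=1$ if $p$ is odd. Write $A_{<i} = A_1 \perp \cdots \perp A_{i-1}$, and let $T_{(i)}$ be the upper left block of $T$ of size $m_1+\cdots+m_i$. Repeated use of the proposition gives
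\begin{equation} \label{eq_first}
I(A^{-1},T_1) = \prod_{i=1}^l |\det A_{<i}|^{m_i}\, J\bigl(A_i^{-1},T_{(i)}[A_{<i} \perp \bfI_{m_i}]\bigr).
\end{equation}
In the $i$-th factor $x$ runs through the compact set $A_i+A_i\Sym^{m_i}(\Z_p)A_i$, on which $|\det x|$ is constant, and the integral over $u$ is a classical quadratic Gauss sum. So this factor is $|\det A_i|^{-s}$ times a finite sum of quadratic Gauss sums, over one variable if $m_i=1$ and over three if $m_i=2$. If $A \equiv 0 \bmod p^f$, in particular if $f \le 1$, then $\omega(\det x)$ is constant on $A+A\Sym^j(\Z_p)A$ and we simply get
\begin{equation} \label{eq_first_tame}
I(A^{-1},T_1) = \begin{cases} \omega(\det A)^{-1}|\det A|^{j+1}\epi(T_1A) & \text{if } T_1[A] \in \Sym^j(\Z_p)^*, \\ 0 & \text{otherwise.} \end{cases}
\end{equation}
It remains to compute $J(T)$ for non-degenerate $T$.

\subsection{Gauss sums and normal forms}

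For $Q \in \Sym^m(\Q_p)$ and $\mu \in \Q_p^m$ put
\[ G(Q,\mu) = \int_{\mu+\Z_p^m}\epi(Q[w])\,dw, \qquad G(Q) = G(Q,0). \]
If $(4Q)^{-1}$ is integral and $\lambda \in \Z_p^m$, translation by $(2Q)^{-1}\lambda$ multiplies the integrand by $\epi(\tp\lambda\mu)$. Hence
\begin{equation} \label{eq_vanish}
G(Q,\mu) = 0 \quad \text{if $(4Q)^{-1}$ is integral and $\mu \notin \Z_p^m$.}
\end{equation}
It follows that for non-degenerate $Q$ the integral of $\epi(Q[w])$ over all sufficiently large lattices has one value $\cG(Q)$, and that $\cG(Q) = G(Q)$ if $(4Q)^{-1}$ is integral. This value is $|\det 2Q|^{-1/2}$ times the Weil index of $Q$ (\cite{We}). For odd $p$ and $\alpha \in \Z_p^\times$, $\cG(\alpha p^e)$ equals $p^{e/2}$ if $e$ is even and $\eta(\alpha)\tau_1(\eta)p^{(e-1)/2}$ if $e$ is odd.

We write $Z \otimes V$ for the quadratic form $u \mapsto \Tr(Z\,V[u])$. Let $\Phi$ be a function on $\Sym^n(\Q_p)$ bounded by a large power of $\delta^{-1}$, and let $T_0 \in \Sym^{n_0}(\Q_p)$ be non-degenerate. We put
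\[ h_\Phi(Z) = \iint \Phi\begin{pmatrix} X_0 & v \\ \tp v & Z \end{pmatrix} \epi(T_0X_0)\,dX_0\,dv, \qquad Z \in \Sym^{n-n_0}(\Q_p). \]
The Fourier transform of $\Phi$ at $T_0 \perp H$ is then $\int h_\Phi(Z)\epi(HZ)\,dZ$. The substitution in the next proof is also used by Ikeda \cite{Ik} for local functional equations.

\begin{lemma} \label{lem_key}
Let $n = n_0+n_1+m$ and $L \in \GL_{n_0}(\Q_p)$. Assume that $\Phi(g_wX\,\tp g_w) = \Phi(X)$ for all
\[ g_w = \begin{pmatrix} \bfI_{n_0} & 0 & w \\ 0 & \bfI_{n_1} & 0 \\ 0 & 0 & \bfI_m \end{pmatrix}, \qquad w \in L\,M_{n_0,m}(\Z_p). \]
If $Z \in \Sym^m(\Q_p)$ is non-degenerate and $(4Z \otimes T_0[L])^{-1}$ is integral, then for all $Z_0 \in \Sym^{n_1}(\Q_p)$
\[ h_\Phi(Z_0 \perp Z) = |\det Z|^{n_0}\, \cG(Z \otimes T_0)\, h_{\Phi(\,\cdot\, \perp Z)}(Z_0). \]
\end{lemma}

\begin{proof}
A symmetric matrix with lower right block $Z_0 \perp Z$ is uniquely $g_w(X' \perp Z)\,\tp g_w$, where $w \in M_{n_0,m}(\Q_p)$ and $X'$ has lower right block $Z_0$. The Jacobian is $|\det Z|^{n_0}$, and $w$ contributes the factor $\epi(Z\,T_0[w])$. On each coset of $L\,M_{n_0,m}(\Z_p)$ the function $\Phi$ is constant in $w$. By (\ref{eq_vanish}) only the trivial coset contributes, and it gives $\cG(Z \otimes T_0)$.
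\end{proof}

Let $n=j+r$. We call the first $j$ indices \emph{of the first kind} and the others \emph{of the second kind}. We keep these labels when we reorder indices, and write $\langle t\rangle_1$, $\langle t\rangle_2$ for blocks of size one at an index of the respective kind. The \emph{mixed plane} $P_e$ is the block $p^e\begin{smatrix} 0&1\\1&0 \end{smatrix}$ with first index of the first kind and second index of the second kind. The \emph{exponents} of these blocks are $\ord t$ and $e$. For $e \ge 1$ put
\[ K(e) = \Bigl\{ g = \begin{pmatrix} g_{11} & g_{12} \\ g_{21} & g_{22} \end{pmatrix} \in \GL_n(\Z_p) \Bigm| g_{21} \in p^eM_{r,j}(\Z_p) \Bigr\}. \]
Thus $K(1)$ is the stabilizer of the subspace $\mathcal{M} \subset \F_p^n$ spanned by the basis vectors of the first kind. The following is a variant of the normal form used in \cite{SH}.

\begin{lemma} \label{lem_normal}
Let $p$ be odd and $T$ non-degenerate. For some $g \in K(1)$, the matrix $T[g]$ is an orthogonal sum of blocks $\langle t\rangle_1$, $\langle t\rangle_2$ and $P_e$.
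\end{lemma}

\begin{proof}
Rescale $T$ so that it is integral and non-zero modulo $p$. We choose a unimodular sublattice $\Lambda$ of $\Z_p^n$ as follows. If $\mathcal{M}$ contains an anisotropic vector, $\Lambda$ is spanned by a lift of it. If $\mathcal{M}$ is totally isotropic and contains a vector $v$ outside the radical, $\Lambda$ is spanned by a hyperbolic pair whose first vector lifts $v$; such a pair exists by Hensel's lemma. If $\mathcal{M}$ lies in the radical, $\Lambda$ is spanned by any vector of unit norm. In each case $\mathcal{M}$ is the sum of its intersections with the reductions of $\Lambda$ and $\Lambda^\perp$. Now apply induction to $\Lambda^\perp$.
\end{proof}

\section{Product formulas of ramified Siegel series} \label{sec_product}

In this section $\chi^2$ is ramified. Its conductor is then $p^{f'}$ with $f' = f-\ord 2$, and $f \ge 4$ if $p=2$. Put $\theta(g) = \chi(\det g_{22})^2$ for $g \in K(f')$.

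\begin{definition}
A non-degenerate $T \in \Sym^{j+r}(\Q_p)$ is \emph{split} if there are $g \in K(f')$, $V \in \Sym^j(\Q_p)$, $H \in \Sym^r(\Q_p)$ and $\mu \in \frac12 M_{j,r}(\Z_p)$ with
\begin{equation} \label{eq_split}
T[g] = (V \perp H)\Bigl[\begin{pmatrix} \bfI_j & \mu \\ 0 & \bfI_r \end{pmatrix}\Bigr].
\end{equation}
\end{definition}

Changing $g$, we may assume that $H = H_1 \perp \cdots \perp H_l$ with $H_i \in p^{e_i}\GL_{m_i}(\Z_p)$, $e_1 \le \cdots \le e_l$ and $m_i \le 2$. For odd $p$ we may take $m_i=1$ and $\mu=0$. We write $\mu = (\mu_1,\ldots,\mu_l)$ accordingly, and denote by $r_i$ the size of $H_{<i} = H_1 \perp \cdots \perp H_{i-1}$.

\begin{theorem}[The product formula] \label{thm_product}
Let $p$ be any prime. We have $J(T)=0$ unless $T$ is split and $p^fH$ is integral. In that case $J(T)$ equals
\[ \theta(g)^{-1} \prod_{i=1}^l \int \omega(\det Z)^{-1}|\det Z|^{j+r_i}\, \cG(Z \otimes H_{<i})\, G(Z \otimes V,\mu_i)\, \epi(H_iZ)\,dZ, \]
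where $Z$ runs through the symmetric matrices in $p^{-e_i-f}\GL_{m_i}(\Z_p)$.
\end{theorem}

Each factor is a power of $p^{-s}$ times a character sum modulo $p^f$ in at most three variables. For odd $p$, write $H_i = t_i$ and $Z = \alpha z_i$ with $\alpha \in \Z_p^\times$. The two quadratic Gauss sums combine to $G(\alpha z_iV_i) = \eta(\alpha)^{d_i}G(z_iV_i)$, and the integral over $\alpha$ gives $p^{-f}\tau_f(\overline{\chi}\eta^{d_i}) \ne 0$. This is the formula of the introduction.

\subsection{The support}

The inner integral of (\ref{eq_J}) with $c=0$ is multiplied by $\chi(\det U)^2$ if $T\{u\}$ is replaced by $T\{u\}[U]$ with $U \in \GL_r(\Z_p)$. For $g \in K(f')$ we have
\[ T[g]\{u\} = T\{u'\}[g_{21}u+g_{22}], \qquad u' = (g_{11}u+g_{12})(g_{21}u+g_{22})^{-1}, \]
and $u \mapsto u'$ is a bijection modulo every power of $p$. Hence
\begin{equation} \label{eq_equiv}
J(T[g]) = \theta(g)J(T).
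\end{equation}
So the next lemma shows that $J(T)=0$ unless $T$ is split. Its proof uses a duality argument of a kind familiar from distinguished representations (cf.\ \cite{HM}).

\begin{lemma}
If $\theta(g)=1$ for all $g \in K(f')$ with $T[g]=T$, then $T$ is split.
\end{lemma}

\begin{proof}
Let $f=1$, and bring $T$ to the form of Lemma \ref{lem_normal}. A mixed plane has the automorphisms $\diag(\alpha^{-1},\alpha)$, on which $\theta$ is non-trivial. So there is no mixed plane, and $T$ is split.

Let $f \ge 2$. Describing lattices of block matrices by generators of the ideals of their entries, put
\[ \fk = \begin{pmatrix} p^{f'-1} & 1 \\ p^f & p^{f'-1} \end{pmatrix}, \qquad \text{so that} \quad p^{f'}\fk^* = \begin{pmatrix} p & 1/2 \\ p^{f'} & p \end{pmatrix} \]
for the dual lattice $\fk^*$ under the trace form. Block multiplication shows $\fk^2 \subset 2p\fk$.

Let $\mathfrak{s}$ be the space of matrices $\zeta$ with $T\zeta$ alternating, and let $\zeta \in \fk \cap \mathfrak{s}$. Then $g = (1+\zeta/2)(1-\zeta/2)^{-1}$ preserves $T$ and lies in $1+\zeta+p\fk$. Hence $g \in K(f')$ and $\det g_{22} \equiv 1+\Tr\zeta_{22} \bmod p^{f'}$. As $\theta(g)=1$ and $\chi^2$ has conductor $p^{f'}$, we get $\Tr\zeta_{22} \equiv 0 \bmod p^{f'}$. This says that $p^{-f'}(0_j \perp \bfI_r)$ belongs to $(\fk \cap \mathfrak{s})^* = \fk^*+\mathfrak{s}^\perp$. The space $\mathfrak{s}^\perp$ consists of the operators that are self-adjoint for $T$. So there is a self-adjoint operator
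\begin{equation} \label{eq_selfadjoint}
\begin{pmatrix} a & b \\ c & d \end{pmatrix} \in \begin{pmatrix} 0 & 0 \\ 0 & \bfI_r \end{pmatrix}+p^{f'}\fk^* .
\end{equation}

The maps $\lambda \mapsto d^{-1}(\lambda a+\lambda b\lambda-c)$ on $p^{f'}M_{r,j}(\Z_p)$ and $\nu \mapsto (a\nu+b-\nu c\nu)d^{-1}$ on $\frac12M_{j,r}(\Z_p)$ are contractions. Let $\lambda$ and $\nu$ be their fixed points. Then the operator (\ref{eq_selfadjoint}) preserves the column spaces of $\begin{smatrix} \bfI \\ \lambda \end{smatrix}$ and $\begin{smatrix} \nu \\ \bfI \end{smatrix}$. It acts on them by $a+b\lambda \equiv 0$ and $d+c\nu \equiv \bfI \bmod p$. These matrices have no common eigenvalue, so the two spaces are orthogonal. This gives (\ref{eq_split}) with $g = \begin{smatrix} \bfI & 0 \\ \lambda & \bfI \end{smatrix}$ and $\mu = -\nu(\bfI-\lambda\nu)^{-1}$.
\end{proof}

\begin{remark}
The proof is constructive. Finding (\ref{eq_selfadjoint}) amounts to solving linear congruences. If they have no solution then $J(T)=0$, and otherwise the iteration produces $g$, $V$, $H$ and $\mu$.
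\end{remark}

\subsection{Proof of the product formula}

Let $U_m$ be the group of $k \in \GL_m(\Z_p)$ with $k \equiv \bfI \bmod 2$. It is all of $\GL_m(\Z_p)$ for odd $p$.

\begin{lemma} \label{lem_orbit}
Let $H \in \GL_m(\Z_p)$ be symmetric and $Z \in \Sym^m(\Q_p)$. Then
\[ \int_{U_m}\chi(\det k)^{-2}\,\epi(H[k]\,Z)\,dk = 0 \quad \text{unless } p^fZ \in \GL_m(\Z_p). \]
\end{lemma}

\begin{proof}
First suppose that the largest entry of $Z$ has absolute value $p^a$ with $a>f$. Put $h = a-1-\ord 2$, so that $h \ge f'$ and $2h \ge a$. Replacing $k$ by $k(1+p^h\zeta)$ with integral $\zeta$ multiplies the integrand by $\epi(2p^hH[k]\zeta Z)$. This is a non-trivial character of $\zeta$, and its average is zero.

Next suppose that $p^fZ$ is integral and singular modulo $p$. Since $U_m$ is normal in $\GL_m(\Z_p)$, we may assume that the last row of $p^fZ$ is divisible by $p$. Replace $k$ by $k\diag(1,\ldots,1,\alpha)$ with a unit $\alpha \equiv 1 \bmod p^{f'-1}$. Both $2(\alpha-1)$ and $\alpha^2-1$ are divisible by $p^{f-1}$, so $\epi(H[k]Z)$ does not change. But we can choose $\alpha$ with $\chi(\alpha)^2 \ne 1$.
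\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm_product}$]
By (\ref{eq_equiv}) we may assume (\ref{eq_split}) with $g=\bfI_n$. Then $T\{u\} = V[u+\mu]+H$. So $J(T)$ is the Fourier transform at $H$ of the function
\[ \Phi(x) = \omega(\det x)^{-1}|\det x|^j\,G(x \otimes V,\mu) \quad (x^{-1} \in \Sym^r(\Z_p)), \]
extended by zero. As $2\mu$ is integral, $\Phi(kx\,\tp k) = \chi(\det k)^{-2}\Phi(x)$ for $k \in U_r$.

Take $T_0 = H_{<l}$. Then $J(T) = \int h_\Phi(Z)\epi(H_lZ)\,dZ$, and $h_\Phi$ transforms in the same way under $U_{m_l}$. By Lemma \ref{lem_orbit} only $Z \in p^{-e_l-f}\GL_{m_l}(\Z_p)$ contributes. For such $Z$ the matrix $(16Z \otimes H_{<l})^{-1}$ is integral, because $e_l$ is the largest exponent and $16$ divides $p^f$ in $\Z_p$. Thus Lemma \ref{lem_key} applies with $L = 2\cdot\bfI$ and $n_1=0$.

Now $\Phi(x_0 \perp Z)=0$ if $e_l<-f$. Otherwise it is $\omega(\det Z)^{-1}|\det Z|^jG(Z \otimes V,\mu_l)$ times the function $\Phi(x_0)$ attached to $(\mu_1,\ldots,\mu_{l-1})$. This splits off the $l$-th factor, and the theorem follows by induction on $l$.
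\end{proof}

\section{Recursion formulas of ramified Siegel series} \label{sec_recursion}

In this section $\chi^2$ is unramified. Absorbing an unramified character into $|\cdot|^s$, we may assume $\chi(p)=1$. Then $\chi^2=1$.

\subsection{The case of an odd prime}

Any $X \in \Sym^n(\Q_p)$ is congruent modulo $\Sym^n(\Z_p)$ to $\xi x\,\tp\xi$, where $\xi \in M_{n,d}(\Z_p)$ is primitive and $x^{-1} \in p\Sym^d(\Z_p)$. Let $\Pi \subset \F_p^n$ be the column space of $\xi \bmod p$. It depends only on $X$, being the annihilator of the reduction of $\{\lambda \in \Z_p^n \mid X\lambda \in \Z_p^n\}$. We say that $X$ has \emph{type} $(a,b)$ if $\dim(\Pi \cap \mathcal{M}) = a$ and $d=a+b$. We put $\varphi_s(X) = \chi(\det x)|\det x|^{-s}$.

These invariants can be read off from the principal minors $X_I$, where $X_\emptyset=1$. By the Cauchy--Binet formula $X_I/\det x$ is always integral. It is divisible by $p$ if $\sharp I<d$, and congruent to $(\det\xi_I)^2$ if $\sharp I=d$. Hence we have the following rule.
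\begin{enumerate}[$(*)$]
\item Among the $I$ with $|X_I|$ maximal take those of least cardinality, and among these take one with the fewest indices of the first kind. Then $I$ has $a$ indices of the first kind and $b$ of the second, and $\varphi_s(X) = \chi(X_I)|X_I|^{-s}$.
\end{enumerate}

\begin{definition}
We put
\[ W_{a,b}(T,s) = \int_{X \text{ of type } (a,b)} \varphi_s(X)\,\epi(TX)\,dX. \]
This is zero unless $0 \le a \le j$ and $0 \le b \le r$. In degree zero $W_{0,0}=1$.
\end{definition}

Clearly $W_{a,b}$ is invariant under $K(1)$ and vanishes for non-integral $T$. For $j=0$, $W_{0,n-\nu}$ is the series $S_n^{w_\nu}$ of \cite{Gu1}. The matrices of type $(0,r)$ are uniquely of the form
\[ (z \perp 0_r)+\begin{pmatrix} u \\ \bfI_r \end{pmatrix} x \begin{pmatrix} \tp u & \bfI_r \end{pmatrix}, \qquad z,\ u \text{ integral}, \quad x^{-1} \in p\Sym^r(\Z_p), \]
and the Jacobian is $|\det x|^j$. Therefore
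\begin{equation} \label{eq_JW}
J(T) = p^{r(s-j)-\frac{r(r+1)}{2}}\,W_{0,r}(pT,s) \quad \text{if $pT_1$ is integral.}
\end{equation}
By (\ref{eq_first_tame}) this covers all the values of $J$ that we need. The other types are introduced in order to close the recursion.

Let $T_0$ be an integral non-degenerate matrix in the form of Lemma \ref{lem_normal}, with $j_0$ indices of the first kind and $r_0$ of the second. Put $n_0=j_0+r_0$, and let $e \ge 0$ be at least as large as all exponents of $T_0$. We set
\begin{gather*}
\rho(z) = \chi(z)|z|^{n_0-s}\cG(zT_0), \qquad \kappa(t) = \int_{\Q_p}\rho(z)(\epi(tz)-1)\,dz, \\
\lambda = p^e\int_{|z|=p^{e+1}}\rho(z)(1-\epi(p^ez))\,dz .
\end{gather*}
Let $\varepsilon=1$ if $\chi$ is trivial and $\varepsilon=0$ otherwise. With the abbreviation $W'_{a,b} = W_{a,b}(T_0,s-1)$ we put
\begin{align*}
R_{a,b} = \frac{1}{p^{2s-n_0-2}-1}\Bigl\{ & (1-p^{-a-1})W'_{a+1,b}+p^{-a}(1-p^{-b-1})W'_{a,b+1} \\
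& +\varepsilon(1-p^{-1})(p^{-a-b}+p^{s-n_0-1})W'_{a,b} \\
& +\chi(-1)\,p^{-a}(p^{-b}-p^{-r_0-1})W'_{a,b-1} \\
& +\chi(-1)\,p^{-r_0}(p^{-a}-p^{-j_0-1})W'_{a-1,b}\Bigr\}.
\end{align*}

\begin{theorem}[The recursion formulas] \label{thm_recursion}
For $t \in p^e\Z_p$ we have
\begin{equation} \label{rec2}
\begin{split}
W_{a,b+1}(T_0 \perp \langle t\rangle_2,s) = {} & p^{-a}W'_{a,b+1}+(1-p^{-a-1})W'_{a+1,b} \\ & +R_{a,b}+\kappa(t)W_{a,b}(T_0,s).
\end{split}
\end{equation}
If moreover all blocks $\langle\cdot\rangle_2$ of $T_0$ have exponent less than $e$, then
\begin{align}
W_{a+1,b}(T_0 \perp \langle t\rangle_1,s) & = W'_{a+1,b}+R_{a,b}+\kappa(t)W_{a,b}(T_0,s), \label{rec1} \\
W_{a,b}(T_0 \perp P_e,s) & = W_{a,b}(T_0 \perp \langle p^e\rangle_1 \perp \langle -p^e\rangle_2,s)+\lambda\bigl(\overline{W}^{(2)}_{a-1,b}-\overline{W}^{(1)}_{a,b-1}\bigr). \label{rec3}
\end{align}
Here $\overline{W}^{(i)}_{a,b}$ is the mean of $W_{a,b}(T_0 \perp \langle t\rangle_i,s)$ over $t \in p^e\Z_p$.
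\end{theorem}

The means are given by (\ref{rec2}) and (\ref{rec1}), with $\kappa(t)$ replaced by its mean $\overline{\kappa}$. All coefficients are elementary. Put $\rho_l = p^l\rho(p^{-l})$, and let $\xi_l$ be the character $\chi\eta^{\,ln_0+\ord\det T_0}$ of $\Z_p^\times$. Then $\rho(\alpha p^{-l}) = \xi_l(\alpha)\rho(p^{-l})$ for $\alpha \in \Z_p^\times$, and $\rho_{l+2} = p^{n_0+2-2s}\rho_l$. Hence
\[ \overline{\kappa} = -\frac{1-p^{-1}}{1-p^{n_0+2-2s}}\sum_{\substack{l=e+1,\,e+2 \\ \xi_l=1}}\rho_l, \qquad \kappa(\alpha p^e) = \overline{\kappa}+p^{-1}\xi_{e+1}(\alpha)\,\tau_1(\xi_{e+1})\,\rho_{e+1}. \]
Also $\lambda = p^e\rho_{e+1}$ if $\xi_{e+1}=1$, and $\lambda = -p^{e-1}\tau_1(\eta)\rho_{e+1}$ otherwise.

To compute $W_{a,b}(T,s)$, bring $T$ to normal form and remove a block of largest exponent, choosing a block $\langle\cdot\rangle_2$ if possible. The theorem then reduces the problem to $T_0$; for a mixed plane one applies (\ref{rec3}), (\ref{rec2}) and (\ref{rec1}) in turn. There occur $O(n)$ matrices, $O(n)$ shifts of $s$ and $O(n^2)$ types, so $O(n^4)$ steps suffice.

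\begin{proof}
We proceed in three steps. Let $\Phi_{a,b}$ be $\varphi_s$ restricted to the matrices of type $(a,b)$.

\medskip
\noindent\emph{Step 1: \emph{(\ref{rec2})} and \emph{(\ref{rec1})} for $t=0$.} Put $n=n_0+1$. We fix the upper left block $X_0$ of $X$, say of type $(a,b)$, and integrate over the last column. Using $K(1)$ and integral translations, we may assume $X_0 = x \perp 0$, where $x^{-1} \equiv 0 \bmod p$ and $x$ occupies a set $I_0$ of indices. Write
\[ X = \begin{pmatrix} x & 0 & xw \\ 0 & 0 & v \\ \tp wx & \tp v & z+x[w] \end{pmatrix}, \qquad X^\sharp = \begin{pmatrix} x^{-1} & 0 & -w \\ 0 & 0 & v \\ \tp w & \tp v & z \end{pmatrix}. \]
The measure is $|\det x|\,dw\,dv\,dz$, and $|\det x|\varphi_s(X_0) = \varphi_{s-1}(X_0)$. We record the contributions below as multiples of this number.

The matrix $X^\sharp$ is the principal pivot transform of $X$ at $I_0$. So $X_I/\det x$ is the principal minor of $X^\sharp$ indexed by the symmetric difference of $I$ and $I_0$. For the sets
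\[ I_0, \qquad I_0 \cup \{n\} \setminus \{i\}, \qquad I_0 \cup \{n\}, \qquad I_0 \cup \{n,i\} \]
this minor is $1$, $w_i^2+z(x^{-1})_{ii}$, $z$ and $-v_i^2$ respectively. Let $p^l$ be the maximum of $1$, $|z|$ and all $|w_i|^2$, $|v_i|^2$. Since $x^{-1} \equiv 0 \bmod p$, all other principal minors of $X^\sharp$ have absolute value less than $p^l$. We now apply $(*)$.

Let $l=0$. The type of $X$ is $(a,b)$, except when $n$ is of the second kind and $w_i$ is a unit for some $i$ of the first kind. In that case the type is $(a-1,b+1)$, and this happens on a set of volume $1-p^{-a}$. This gives the terms preceding $R_{a,b}$ in (\ref{rec2}) and (\ref{rec1}).

Let $l=2m>0$. The chosen set $I$ contains $n$. It is determined by the first line of the following table whose entry is non-zero modulo $p$.
\[ \begin{array}{l|c|c|l}
\text{entry} & \text{type of } I \setminus \{n\} & \text{character} & \text{volume}/p^{m(n_0+2)} \\ \hline
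p^mw, \text{ first kind} & (a-1,b) & 1 & 1-p^{-a} \\
p^mw, \text{ second kind} & (a,b-1) & 1 & p^{-a}(1-p^{-b}) \\
p^{2m}z & (a,b) & \chi(z) & p^{-a-b}(1-p^{-1}) \\
p^mv, \text{ second kind} & (a,b+1) & \chi(-1) & p^{-a-b-1}(1-p^{b-r_0}) \\
p^mv, \text{ first kind} & (a+1,b) & \chi(-1) & p^{-a-r_0-1}(1-p^{a-j_0})
\end{array} \]

Let $l=2m-1$. Then $I = I_0 \cup \{n\}$, the character is $\chi(z)$, and the volume is $(1-p^{-1})p^{m(n_0+2)-n_0-1}$.

The mean of $\chi(z)$ is $\varepsilon$. Multiplying by $p^{-ls}$, summing over $m \ge 1$, and collecting the terms in which $I \setminus \{n\}$ has type $(a,b)$, we obtain $R_{a,b}$.

\medskip
\noindent\emph{Step 2: general $t$.} For $\Phi = \Phi_{a,b+1}$ or $\Phi_{a+1,b}$, the difference between the values at $t$ and at $0$ is $\int h_\Phi(z)(\epi(tz)-1)\,dz$. Only $|z|>p^e$ contributes, and for such $z$ we use Lemma \ref{lem_key}. If the last index is of the second kind, take $L=\bfI$. If it is of the first kind, let $L$ be diagonal with entry $1$ at the indices of the first kind and $p$ at the others. In both cases the matrices $g_w$ lie in $K(1)$, and $p^{e+1}T_0[L]^{-1}$ is integral by the assumptions on the exponents. Hence $h_\Phi(z) = \rho(z)W_{a,b}(T_0,s)$. This proves (\ref{rec2}) and (\ref{rec1}).

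\medskip
\noindent\emph{Step 3: the mixed plane.} Put $h = h_{\Phi_{a,b}}$, a function on $\Sym^2(\Q_p)$. For a symmetric $B \in \GL_2(\Z_p)$, the value $F(B) = W_{a,b}(T_0 \perp p^eB,s)$ depends only on $B \bmod p$, by Hensel's lemma. Hence
\[ F(B) = \int_{p^{-e-1}\Sym^2(\Z_p)}h(Z)\,\epi(p^eBZ)\,dZ. \]
We compare the two $\GL_2(\Z_p)$-equivalent matrices $B = \begin{smatrix} 0&1\\1&0 \end{smatrix}$ and $B=\diag(1,-1)$, and divide the integral according to the rank of $p^{e+1}Z \bmod p$.

The part of rank $0$ does not depend on $B$. In rank $2$, Lemma \ref{lem_key} with the second $L$ of Step 2 shows that $h$ is invariant under all of $\GL_2(\Z_p)$. So this part is also the same for both $B$.

The part of rank $1$ consists of the cosets of $p^{-e}\Sym^2(\Z_p)$ through $p^{-e-1}\alpha\,\ell\,\tp\ell$. Here $\alpha \in \F_p^\times$, and $\tp\ell$ is $(1,0)$ or $(u,1)$ with $u \bmod p$. Let $h_1(\alpha)$ and $h_2(\alpha)$ be the integrals of $h$ over the cosets of these two sorts. By $K(1)$-invariance, $h_2(\alpha)$ is independent of $u$ and depends only on the square class of $\alpha$. The part of rank $1$ is
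\[ \sum_\alpha h_2(\alpha)\sum_\ell\epi(\alpha B[\ell]/p)+\sum_\alpha\bigl(h_1(\alpha)-h_2(\alpha)\bigr)\epi(\alpha B_{11}/p), \]
and the first sum is the same for both $B$.

The coset with $\tp\ell=(0,1)$ consists of the matrices $k\diag(z_0,z)\,\tp k$, where $k = \begin{smatrix} 1&u\\0&1 \end{smatrix}$, $u \in p\Z_p$, $z_0 \in p^{-e}\Z_p$ and $z \in p^{-e-1}\alpha+p^{-e}\Z_p$. The Jacobian is $p^{e+1}$. Lemma \ref{lem_key} with $n_1=1$ gives
\[ h_2(\alpha) = p^e\int\rho(z)\,dz\int_{p^{-e}\Z_p}h_{\Phi_{a,b-1}}(z_0)\,dz_0 = p^e\,\overline{W}^{(1)}_{a,b-1}\int\rho(z)\,dz. \]
The transpose of $k$ also lies in $K(1)$. So the same formula holds for $h_1(\alpha)$, with $\overline{W}^{(2)}_{a-1,b}$. Taking the difference of the two values of $F$, we get (\ref{rec3}).
\end{proof}

\begin{remark}
For $j=0$, Step 2 alone gives a short proof of the inductive relations in \cite[Section 4]{Gu1}, which come from the work of Katsurada and Watanabe. The factor $H_n$ there is $\kappa(p^2t)-\kappa(t)$.
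\end{remark}

\subsection{The case of an arbitrary prime}

Here we express $J(T)$ by ordinary Siegel series, to which Katsurada's formulas apply for every $p$. For $T \in \Sym^{n}(\Z_p)^*$ with $n=j+r$, put
\begin{align*}
B_j(T,\sigma) & = \int_{M_{j,r}(\Z_p)}S_r(T\{u\},\sigma)\,du, \\
S^{[j]}(T,s) & = \sum_D(-1)^dp^{\frac{d(d-1)}{2}+d(n+1-2s)}\,S_n(T[D^{-1} \perp \bfI_r],s).
\end{align*}
In the sum $D \in M_j(\Z_p)$ runs through the left $\GL_j(\Z_p)$-classes with $pD^{-1}$ integral, and $d = \ord\det D$. The next proposition combines Kitaoka's primitive densities \cite{Kit} with a local form of B\"ocherer's Fourier--Jacobi expansion \cite{Boe}.

\begin{proposition} \label{prop_Jacobi}
We have $B_j(T,s-j) = S^{[j]}(T,s)/S^{[j]}(T_1,s)$. The denominator has constant term $1$ as a series in $p^{-s}$, and depends only on $T_1$ modulo $p\Sym^j(\Z_p)^*$.
\end{proposition}

In particular $T_1$ may be replaced in the denominator by a non-degenerate matrix.

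\begin{proof}
It suffices to treat large integers $s$. For $X=(a,b) \in M_{s,n}(\Z_p)^2$ put $Q(X) = (\tp ab+\tp ba)/2$. We regard $X$ as an $n$-tuple of vectors in the sum of $s$ hyperbolic planes. Since $\int\epi(xQ(X))\,dX = \delta(x)^{-s}$, the continuous function $S_n(\cdot,s)$ is the density of the image of $dX$ on $\Sym^n(\Z_p)^*$. Apply M\"obius inversion to the kernel modulo $p$ of the matrix $X_1$ of the first $j$ vectors. It shows that $S^{[j]}(\cdot,s)$ is the density obtained by requiring $X_1$ to be primitive. The map $X_1 \mapsto Q(X_1)$ is smooth modulo $p$ at primitive points, which gives the last assertion.

Now fix a primitive $X_1$ with $Q(X_1)=T_1$. In an even unimodular $\Z_p$-lattice every isometry between primitive sublattices extends to the whole lattice (\cite[\S 4]{Kn}). So we may assume
\[ a = \begin{pmatrix} \bfI_j & u \\ 0 & a' \end{pmatrix}, \qquad b = \begin{pmatrix} C & v \\ 0 & b' \end{pmatrix}, \qquad C+\tp C = 2T_1. \]
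Let $T_2$ be the upper right block of $T$. The equation $Q(X)=T$ now says $v = 2T_2-\tp Cu$ and $Q(a',b') = T\{-u\}$. Hence the conditional density, given $X_1$, is $B_j(T,s-j)$. Multiplying it by the density $S^{[j]}(T_1,s)$ of $Q(X_1)$ gives $S^{[j]}(T,s)$.
\end{proof}

Write $\chi$ as a Hilbert symbol $(\Delta,\cdot)$ with $\Delta \in \Z_p$, and put $V = \diag(1,-\Delta)$. Let $\mathbb{H}_i$ be the orthogonal sum of $i$ copies of $\begin{smatrix} 0&1/2\\1/2&0 \end{smatrix}$, and let $\binom{r}{i}_p$ be the Gaussian binomial coefficient.

\begin{theorem}[The closed formula] \label{thm_closed}
Let $p$ be any prime. Choose $e \ge 1$ such that $4\Delta \mid p^e$ and $p^eT$ is half integral. Put $V_i = V \perp p^e\mathbb{H}_{r-i} \perp p^{e-1}\mathbb{H}_i$ and $l=j+2r+2$. Then
\[ J(T) = \frac{p^{er(s-n-\frac{r+1}{2})}}{\cG(V)^r\prod_{i=1}^r(1-p^{-i})}\sum_{i=0}^r(-1)^ip^{\frac{i(i-1)}{2}}\binom{r}{i}_{\!p}\frac{S^{[l]}(V_i \perp p^eT,\,s+r+1)}{S^{[l]}(V_i \perp p^eT_1,\,s+r+1)}. \]
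\end{theorem}

\begin{proof}
Let $x \in \Sym^r(\Q_p)$ and $x' = p^{-e}x$. We have $\delta(x)/\delta(x/p) = p^{-a}$, where $a$ is the number of elementary divisors of $x$ of absolute value at least $1$. Since $G(x \otimes \mathbb{H}_1) = \delta(x)^{-1}$, the $q$-binomial theorem gives
\[ \sum_{i=0}^r(-1)^ip^{\frac{i(i-1)}{2}}\binom{r}{i}_{\!p}G(x' \otimes V_i) = G(x' \otimes V)\,\delta(x)^{-r}\prod_{i=0}^{r-1}(1-p^{i-a}). \]
The product vanishes unless $a=r$, that is, unless $x^{-1}$ is integral. In that case $\delta(x) = |\det x|$, $\delta(x') = p^{er}|\det x|$, and $(4x' \otimes V)^{-1}$ is integral. By Weil's formula $\cG(zV) = \chi(z)|z|^{-1}\cG(V)$ for a norm form (\cite{We}), we get
\[ G(x' \otimes V) = \cG(x' \otimes V) = \cG(V)^r\chi(\det x)\,\delta(x')^{-1}. \]
Multiply the first identity by $\delta(x')^{n+1-s}\epi(x'p^eT\{u\})$ and integrate over $x'$ and $u$, using $dx' = p^{er(r+1)/2}dx$. On the left, $G(x' \otimes V_i)$ gives $B_l(V_i \perp p^eT,s-n-1)$. On the right we get
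\[ \cG(V)^r\prod_{i=1}^r(1-p^{-i})\cdot p^{er(n-s+\frac{r+1}{2})}J(T). \]
The theorem now follows from Proposition \ref{prop_Jacobi}.
\end{proof}

\section{Applications} \label{sec_appl}

\subsection{Half integral weight}

Let $4 \mid N$, $k' = k+\frac12>n+1$ and $\vartheta(Z) = \sum_{v \in \Z^n}\epi(Z[v])$. The Eisenstein series $E^n_{k',\psi}(Z)$ is obtained from $E^n_{k,\psi}(0;Z,k)$ by multiplying the term of $\gamma \in \G_0^n(N)$ by $\vartheta(Z)/\vartheta(\gamma Z)$. As in section \ref{sec_Eis}, it suffices to expand
\[ E^n_{k',\psi}(c;Z) = \det(\bfI+cZ)^{-k'}E^n_{k',\psi}\bigl(Z(\bfI+cZ)^{-1}\bigr). \]
For real symmetric $y$, powers of $\det(\bfI+yZ)$ are normalized to be $1$ at $Z=0$. Let $\widetilde I$ and $\widetilde J$ be the integrals (\ref{eq_I}) and (\ref{eq_J}) with the additional factor $\cG(-x/N)$.

\begin{corollary}
The Fourier coefficient of $E^n_{k',\psi}(c;Z)$ at $T>0$ is
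\[ \frac{i^{-nk}(2\pi)^{nk'}(\det T)^{k'-\frac{n+1}{2}}}{2^{n^2/2}\,\Gamma_n(k')\,N^{nk-\frac{n(n+1)}{2}}}\prod_{p \mid N}\widetilde I_p(c/N,T/N)\big|_{s=k}\prod_{q \nmid N}B_1(\langle-1\rangle \perp T,\sigma)\big|_{q^{-\sigma}=\psi(q)q^{-k}}. \]
Proposition $\ref{prop_factor}$ holds for $\widetilde I$ and $\widetilde J$. For $c$ of size $m$ and large $l$,
\begin{equation} \label{eq_half}
\widetilde J(c,T) = p^{lm}J\bigl(c,\langle-N^{-1}p^{-2l}\rangle \perp T\bigr)\big|_{s \mapsto s+1}.
\end{equation}
Thus all factors are given by the preceding sections.
\end{corollary}

\begin{proof}
For $\gamma = \begin{smatrix} A&B\\C&D \end{smatrix} \in \G_0^n(4)$, the quotient $\vartheta(\gamma Z)/\vartheta(Z)$ is a constant times $\det(\bfI+D^{-1}CZ)^{1/2}$. Letting $Z \to 0$, we see that the constant is $|\det D|$ times the mean of $\epi(BD^{-1}[v])$ over $v \in \Z^n$. The substitution $v=Cw$ turns this into the mean of $\epi(-D^{-1}C[w])$. Hence, in the notation of the proof of Proposition \ref{prop_Euler}, the term of $R$ is now divided by
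\[ \det(\bfI+R^{-1}Z)^{1/2}\prod_{q \nmid N}\delta_q(R^{-1})\,G_q(-R^{-1}). \]
Diagonalizing $R$ over $\Z_q$ shows that the $q$-th factor is $\cG_q(-R)/G_q(-R)$. Weil's product formula reads $\prod_q\cG_q(-R) = e^{-\pi i\sgn(R)/4}|\det 2R|^{1/2}$, where $\sgn$ is the signature. So the term is multiplied by
\[ 2^{-n/2}\det\bigl((Z+R)/i\bigr)^{-1/2}\prod_{p \mid N}\cG_p(-R)\prod_{q \nmid N}G_q(-R), \]
and the first assertion follows by Poisson summation as before.

The function $\cG(-x/N)$ is multiplicative on orthogonal sums and invariant under substitutions of determinant one. So the proof of Proposition \ref{prop_factor} is unchanged. Finally $x^{-1}$ is bounded in (\ref{eq_J}), so $\cG(-x/N) = p^{lm}G(-xN^{-1}p^{-2l})$ for large $l$. This is (\ref{eq_half}).
\end{proof}

For odd $p$ and $c=0$, the same proof allows the integer $l$ with $\ord(Np^{2l}) \in \{0,1\}$ in (\ref{eq_half}). With this choice (\ref{eq_JW}) and the recursion formulas apply.

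\subsection{Local densities with congruence conditions}

Let $V \in \Sym^j(\Q_p)$ and $H \in \Sym^r(\Q_p)$ be non-degenerate, and let $\mu \in M_{j,r}(\Q_p)$. Siegel's formula for representations with congruence conditions has the local factors
\[ \alpha(V,\mu;H) = \lim_{l \to \infty}p^{\frac{lr(r+1)}{2}}\,\mathrm{vol}\bigl\{u \in \mu+M_{j,r}(\Z_p) \bigm| V[u]-H \in p^l\Sym^r(\Z_p)^*\bigr\}. \]
After rescaling $V$ and $H$, we may assume that $T = (V \perp -H)\bigl[\begin{smatrix} \bfI&\mu\\0&\bfI \end{smatrix}\bigr]$ is half integral.

\begin{corollary}
For every $p$, the function
\[ B_j(T,\sigma) = S^{[j]}(T,\sigma+j)/S^{[j]}(V,\sigma+j) \]
is a polynomial in $p^{-\sigma}$, and its value at $\sigma=0$ is $\alpha(V,\mu;H)$. For odd $p$ it equals $\sum_{b=0}^rW_{0,b}(T,\sigma+j)$.
\end{corollary}

\begin{proof}
We have $B_j(T,\sigma) = \int\delta(x)^{-\sigma}G(x \otimes V,\mu)\epi(-Hx)\,dx$. This does not change if $H$ is replaced by $H[k]$ with $k$ close to $\bfI_r$, and these matrices fill a neighbourhood of $H$. So we may restrict $x$ to $p^{-l}\Sym^r(\Z_p)$ for any large $l$, independently of $\sigma$. This proves the first assertion.

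For the second, fix $x$ modulo $\Sym^r(\Z_p)$. As $u$ varies, the matrix $\begin{smatrix} u\\ \bfI \end{smatrix}x\,(\tp u\ \ \bfI)$ runs uniformly through $\delta(x)^j$ classes modulo $\Sym^n(\Z_p)$. As $x$ varies, these are exactly the classes of types $(0,b)$, each occurring once.
\end{proof}

The polynomials $B_j$ are also the Euler factors of the Eisenstein series of degree $r$ for the Weil representation of an even lattice. So this extends the local computations of \cite{BK} to all degrees.

\section{Examples} \label{sec_example}

We check the formulas in small degree. Let $p$ be odd and $j=1$.

First let $f=1$, $\chi^2$ ramified, and $T = \langle v\rangle_1 \perp \langle t\rangle_2$ with units $v,t$. Theorem \ref{thm_product} gives
\[ J(T) = \chi(pt)\,\eta(vt)\,\tau_1(\eta)\,\tau_1(\overline{\chi}\eta)\,p^{-s}. \]
Integrating over $x$ first in (\ref{eq_J}) gives $\chi(p)\tau_1(\overline{\chi})p^{-s}\sum_{u \bmod p}\chi(t+vu^2)$, where the non-units are omitted. The two expressions agree by the evaluation of Jacobi sums.

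From now on let $\chi$ be trivial. Directly from the definition,
\begin{align*}
W_{0,1}(P_e,s) & = \int_{1<|z| \le p^e}|z|^{1-s}dz, \\
W_{0,1}(\langle p^e\rangle_1 \perp \langle-p^e\rangle_2,s) & = W_{0,1}(P_e,s)+p^{2e+1-(e+1)s}.
\end{align*}
The last term is $\lambda$ for the empty matrix $T_0$, as (\ref{rec3}) predicts.

Finally let $T_0 = \langle v\rangle_1 \perp \langle t\rangle_2$ and $T = T_0 \perp \langle t'\rangle_2$ with units $v,t,t'$. Put $X=p^{-s}$ and $\epsilon = \eta(-vt)$. For $T_0$ the recursion gives
\[ W_{0,0}=1, \qquad W_{1,0}=-X, \qquad W_{0,1}=\epsilon pX, \qquad W_{1,1}=-\epsilon pX^2. \]
The sum is the ordinary Siegel series $(1-X)(1+\epsilon pX)$. In the next step $\kappa(t') = -\epsilon p^2X(1-\epsilon pX)/(1-\epsilon p^2X)$. All denominators in (\ref{rec2}) cancel, and for $T$ we find
\[ W_{0,0}=1, \qquad W_{0,1}=0, \qquad W_{0,2}=-p^2X^2. \]
Hence $B_1(T,\sigma) = 1-p^{-2\sigma}$. This is the classical density of representations of a unimodular binary form by a unimodular form of rank $2\sigma+1$.

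\end{document}
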